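\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}

\begin{document}

\title[Exact range of semilinear control]{The exact range of multipliers for semilinear control with several delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\"O. Morg\"ul's scheme for finding cycles of length $T$ has the following version with $N$ delays:
$$
x_{n+1}=(1-\gamma)\sum_{j=1}^N a_jf(x_{n-jT+T})+\gamma\sum_{j=1}^N b_jx_{n-jT+1}.
$$
Let $(-\mu^*,1)$ be the interval of multipliers that it stabilizes. For all $T\ge3$ and $N\ge 1$ we prove that the supremum of $\mu^*$ over real coefficients is
$$
\left(\frac T{T-2}\right)^T\left(\frac{1+\sin\frac\pi T}{1-\sin\frac\pi T}\right)^{T(N-1)}.
$$
For two delays and large $T$ this is about $e^{2+2\pi}\approx3957$, against $e^\pi\approx23$ for the coefficients of Dmitrishin, Franzheva and Stokolos. The supremum is approached by convex combinations of Morg\"ul's schemes, which preserve convex invariant sets. We also find the exact supremum for two delays with $a_j,b_j\ge0$.
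\end{abstract}
\maketitle

\section{Introduction}

A standard way to control chaos is to stabilize one of the unstable cycles of a chaotic attractor \cite{OGY}. Delayed feedback \cite{Pyr} does this without knowing the cycle. The multipliers of the cycle are then unknown too, so one control has to serve a whole set of multipliers. The basic question is how large this set can be for a given length of prehistory.

Nonlinear delayed feedback was introduced in \cite{VL}. For cycles of length $T=1,2$ its optimal version with $N$ delays covers an interval of length of order $N^2$, see \cite{DKKS}. Morg\"ul \cite{M1,M2} proposed a semilinear feedback with one delay. It covers arbitrarily long intervals $(-\mu^*,1)$ for $T=1,2$, but for $T\ge3$ it stops at $\mu^*=(T/(T-2))^T$.

Semilinear control with $N$ delays appeared in \cite{DSSF}. For $N=2$ and $T\ge3$, Dmitrishin, Franzheva and Stokolos \cite{DFS} enlarged Morg\"ul's interval about three times with the choice $a_1=\frac{T+1}{T+2}$, $a_2=\frac1{T+2}$, $b_1=b_2=\frac12$. The problem of maximizing the real range of multipliers for arbitrary $N$ and $T\ge3$ is posed in \cite[Section 2.3]{DISS}. The coefficients proposed there start from polynomials that are conjectured to give $\mu^*$ of order $N^2$.

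We find the supremum of $\mu^*$ for all $N$ and $T\ge3$. It grows exponentially in $N$. Theorem 1 gives the controls, and Theorem 2 shows that no real coefficients do better. Some of the coefficients in Theorem 1 are negative. In \cite{DSSF} they are required to be non-negative in order to preserve a convex invariant set. Our controls have a realization which preserves that set with the same amount of memory. For two delays we also solve the problem under the sign restriction itself (Theorem 3), and the answer improves on \cite{DFS} for every $T\ge3$.

\section{Review and preliminaries}

Let $x_{n+1}=f(x_n)$, where $f$ is continuously differentiable and maps a convex set $A\subset\mathbb R^m$ into itself. Let $(\eta_1,\dots,\eta_T)$ be a cycle. Its multipliers $\mu_1,\dots,\mu_m$ are the eigenvalues of $f'(\eta_T)\cdots f'(\eta_1)$. Throughout the paper
$$
T\ge3,\qquad \nu=\frac1T,\qquad \alpha=\frac\pi T,\qquad \kappa=\frac{1+\sin\alpha}{1-\sin\alpha},
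$$
and $\D$ is the open unit disc. The closed-loop system is
\begin{equation}\label{loop}
x_{n+1}=(1-\gamma)\sum_{j=1}^N a_jf(x_{n-jT+T})+\gamma\sum_{j=1}^N b_jx_{n-jT+1},
\end{equation}
where $0\le\gamma<1$ and $a_j,b_j$ are real numbers with $\sum a_j=\sum b_j=1$. Every $T$-cycle of $f$ is a solution of \eqref{loop}. Put
$$
q(z)=(1-\gamma)\sum_{j=1}^Na_jz^{j-1},\qquad r(z)=1-\gamma\sum_{j=1}^Nb_jz^j,
$$
$$
R(z)=\frac{q(z)}{r(z)},\qquad \Phi(z)=zR(z)^T,\qquad \chi_\mu(z)=r(z)^T-\mu zq(z)^T .
$$
Then $R(1)=\Phi(1)=1$. The characteristic polynomial of the cycle in \eqref{loop} is $\prod_{j=1}^m\lambda^{NT}\chi_{\mu_j}(1/\lambda)$, see \cite[Section 3.2]{DSSF}. Its derivation does not use the signs of the coefficients.

We therefore say that $\mu$ is \emph{stabilized} if $\chi_\mu$ has no zeros in $\overline\D$. If all multipliers are stabilized, the cycle is locally asymptotically stable. We define $\mu^*$ as the supremum of those $M>0$ for which every $\mu\in(-M,1)$ is stabilized, and put $\mu^*=0$ if there is no such $M$.

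The following is a form of the geometric criterion used in \cite{DSSF,DFS}, where it is credited to A. Solyanik.

\begin{lemma}\label{crit}
Let $r\ne0$ in $\overline\D$, let $R(-1)>0$, and let $\Im\Phi(e^{i\theta})>0$ for $0<\theta<\pi$. Then $\mu^*=R(-1)^{-T}$.
\end{lemma}

\begin{proof}
The only real values of $\Phi$ on the unit circle are $1$ and $-R(-1)^T$. So for $-R(-1)^{-T}<\mu<1$ the polynomial $\chi_\mu$ has no zeros on the circle. Hence it has as many zeros in $\D$ as $\chi_0=r^T$, that is, none. For $\mu=-R(-1)^{-T}$ we have $\chi_\mu(-1)=0$.
\end{proof}

\section{The strategy}

By Lemma \ref{crit}, we should make $R(-1)$ small while the phase
$$
\psi(\theta)=\theta+T\arg R(e^{i\theta})
$$
stays between $0$ and $\pi$. In \cite{DFS} the numerator $q$ is taken from the nonlinear control and only $r$ is adjusted. We instead let zeros of $q$ nearly cancel zeros of $r$ close to $z=1$. Each such pair affects the phase only on a short arc, and divides $R(-1)$ by almost $\kappa$. This is the classical idea of lag compensation \cite{Bode}. Recursive memory in delayed feedback goes back to \cite{SSG} and \cite{VL}.

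Most of the work is in the converse, where $\Phi$ is not assumed to be typically real or univalent. For polynomials, the theory of maximal ranges \cite{CR} places the critical points of an extremal function on the unit circle. We prove a rational analogue, and then show that its conclusion is impossible for $N\ge2$. So a maximizing sequence must lose degree at $z=1$. Finally, each lost degree accounts for a factor of at most $\kappa$.

\section{Typically real functions with a large range}

Let us run $N$ of Morg\"ul's schemes in parallel and average them:
\begin{equation}\label{par}
y^{(j)}_{n+1}=(1-\gamma_j)f(x_n)+\gamma_jy^{(j)}_{n-T+1},\qquad x_n=\sum_{j=1}^Nc_jy_n^{(j)} .
\end{equation}
Here $0<\gamma_j<1$, $c_j>0$ and $\sum c_j=1$. Like \eqref{loop}, this system stores $NT$ vectors. It needs one evaluation of $f$ per step. Only convex combinations occur, so a trajectory with initial data in $A$ stays in $A$.

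To \eqref{par} we attach the function
\begin{equation}\label{R}
R(z)=\sum_{j=1}^Nc_jM_{\gamma_j}(z),\qquad M_g(z)=\frac{1-g}{1-gz}.
\end{equation}
It is the function $R$ of the scheme \eqref{loop} with $r=\prod(1-\gamma_jz)$, $q=Rr$ and $\gamma=1-r(1)\in(0,1)$.

If this scheme \eqref{loop} stabilizes all multipliers, then the cycle is locally asymptotically stable in \eqref{par} as well. Indeed, suppose that the linearization of \eqref{par} has a nonzero solution with $v^{(j)}_{n-T}=zv_n^{(j)}$, where $0<|z|\le1$. Put $v_n=\sum c_jv_n^{(j)}$. Then $v^{(j)}_{n+1}=M_{\gamma_j}(z)f'(\eta_n)v_n$, so $v\not\equiv0$ and $v_{n+1}=R(z)f'(\eta_n)v_n$. After one period we get $\mu\Phi(z)=1$ for some multiplier $\mu$, that is, $\chi_\mu(z)=0$.

\begin{theorem}\label{lower}
For every $N\ge1$ and every $\rho\in\left(0,\frac T{T-2}\kappa^{N-1}\right)$ there are $c_j,\gamma_j$ such that the scheme given by \eqref{R} has $\mu^*>\rho^T$.
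\end{theorem}

\begin{proof}
On the upper semicircle $\Re M_g>0$ and $\Im M_g\ge0$. So for any function \eqref{R} we have $\psi(\theta)\ge\theta$ and $\psi(\pi)=\pi$. We construct, by induction on $N$, functions \eqref{R} with
\begin{equation}\label{P}
\psi(\theta)<\pi\quad(0\le\theta<\pi),\qquad \psi'(\pi)>0,
\end{equation}
for which $1/R(-1)$ is arbitrarily close to $\frac T{T-2}\kappa^{N-1}$. Lemma \ref{crit} then finishes the proof.

For $N=1$ take $R=M_g$ with $0<g<1/(T-1)$. Then $\psi'\ge1-Tg/(1+g)>0$. As $g\to1/(T-1)$, the number $1/R(-1)=(1+g)/(1-g)$ tends to $T/(T-2)$.

Let $R$ satisfy \eqref{P}. Fix $K\in(1,\kappa)$ and put
$$
\tilde R=\frac1KR+\left(1-\frac1K\right)M_g .
$$
For every $g\in(0,1)$ the values of $1+(K-1)M_g$ on the unit circle lie in the closed disc with diameter $[1,K]$. In this disc $|\arg w|\le\arcsin\frac{K-1}{K+1}<\alpha$. Since $R(1)=1$, there is $\theta_1>0$, independent of $g$, such that the phase of $\tilde R$ satisfies $\tilde\psi<\pi$ on $[0,\theta_1]$.

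On $[\theta_1,\pi]$ the function $M_g(e^{i\theta})$ and its derivative tend uniformly to zero as $g\to1$. Hence $\tilde\psi'\to\psi'$ uniformly there. By \eqref{P}, $\pi-\psi(\theta)\ge c(\pi-\theta)$ with some $c>0$. Also
$$
|\tilde\psi(\theta)-\psi(\theta)|\le(\pi-\theta)\max_{[\theta_1,\pi]}|\tilde\psi'-\psi'|,\qquad \theta_1\le\theta\le\pi .
$$
So $\tilde R$ satisfies \eqref{P} for $g$ close to $1$. Finally, $\tilde R(-1)\to R(-1)/K$ as $g\to1$, and $K$ may be taken arbitrarily close to $\kappa$.
\end{proof}

\section{An example}

A large gain is available long before the limit $g\to1$. Let $N=2$, $L=1+1/T$, and define $k>1$ by $k-1/k=5/T$. Put
$$
R(z)=\frac{1+s}{1+Ls}\cdot\frac{1+20s/k}{1+20ks},\qquad s=\frac{1-z}{1+z}.
$$
Since $L<20/k<20k$, the zero of the second factor lies between the two poles. So $R$ has the form \eqref{R}, with $\gamma_1=\frac1{2T+1}$ and $\gamma_2=\frac{20k-1}{20k+1}$.

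For $0<\theta<\pi$ let $u=\tan(\theta/2)$, so that $s=-iu$ and $\pi-\theta=2\operatorname{arccot}u$. The inequality $\arctan x\le x$ gives
$$
0<T\arg R(e^{i\theta})\le\frac u{1+u^2}+\frac{100u}{1+400u^2}.
$$
For $u\le1/5$ the right side is at most $2.7<\pi-0.4\le\pi-\theta$. For $u\ge1/5$ each of its two terms is less than $\operatorname{arccot}u$. For the second term this follows from $u\operatorname{arccot}u\ge\frac15\operatorname{arccot}\frac15>\frac14$. Thus $0<\psi<\pi$, and
$$
\mu^*=(Lk^2)^T\to e^6\approx403\qquad(T\to\infty).
$$
For $T=6$ we have $k=3/2$, $\gamma_1=1/13$, $\gamma_2=29/31$ and $\mu^*=(21/8)^6>327$. The best value for $T=6$ in \cite{DFS} is $33.511$.

\section{Critical points and the upper bound}

\begin{theorem}\label{upper}
Every scheme \eqref{loop} with real coefficients satisfies
$$
\mu^*\le\left(\frac T{T-2}\right)^T\kappa^{T(N-1)} .
$$
For $N\ge2$ the inequality is strict.
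\end{theorem}

In this section we drop the normalization $R(1)=1$. Let $\A_N$ be the set of real rational functions $R=q/r$ with $\deg q\le N-1$ and $\deg r\le N$ that are holomorphic in $\D$ and for which $\Phi=zR^T$ omits the ray $E=(-\infty,-1]$ in $\D$. If a scheme has $\mu^*>\rho^T$, $\rho>0$, then $\rho R\in\A_N$. So we have to estimate $R(1)$ on $\A_N$.

A function of $\A_N$ has no poles on the unit circle. Otherwise $\Phi$ would have a pole of order at least $3$ there, and would take all sufficiently large values in $\D$.

We need four lemmas. The first one measures the effect of a cancellation at $z=1$.

\begin{lemma}\label{chain}
Let $R_k=q_k/r_k\in\A_N$ be in lowest terms, with $r_k(0)=1$. Along a subsequence $q_k\to q$, $r_k\to r$, and $R=q/r\in\A_N$. If $r$ has a zero of order $j\ge0$ at $z=1$, then along this subsequence
$$
\limsup R_k(1)\le\kappa^j\max\{R(1),1\}.
$$
If $j=N$, then $\limsup R_k(1)\le\kappa^{N-1}/\cos\alpha$.
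\end{lemma}

\begin{proof}
The function $zR_k^T$ omits $E$ exactly when the polynomials
\begin{equation}\label{G}
te^{i\alpha}r_k(\zeta^T)-\zeta q_k(\zeta^T),\qquad t\ge1,
\end{equation}
have no zeros in $\D$. For $t=1$ the constant term has modulus one, so all coefficients are bounded by $2^{NT}$. The two summands have no common powers of $\zeta$. Hence $q_k,r_k$ are bounded, and we pass to a convergent subsequence. Hurwitz's theorem, applied to $r_k$ and to \eqref{G}, gives $R\in\A_N$.

Substitute $\zeta=(1-s)/(1+s)$ and write
$$
(1+s)^{NT}r_k(\zeta^T)=\sum_{l=0}^{NT}A_ls^l,\qquad (1+s)^{NT}\zeta q_k(\zeta^T)=\sum_{l=0}^{NT}B_ls^l .
$$
The first polynomial is real, has degree $NT$, has all zeros in $\Re s<0$, and $A_0=r_k(1)>0$. So all $A_l$ are positive. Put $X_l=B_l/A_l$. Then $X_0=R_k(1)$. Since $R$ has no pole at $1$, the polynomial $q$ vanishes there to order at least $j$. Therefore $X_j\to R(1)$ as $k\to\infty$.

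Let $w=te^{i\alpha}$, $t\ge1$. The polynomial $P(s)=\sum A_l(w-X_l)s^l$ has nonzero coefficients and no zeros in $\Re s>0$. By the Gauss--Lucas theorem, $P^{(l)}$ has no zeros there either for $l<NT$. So $\Re\left(P^{(l+1)}(0)/P^{(l)}(0)\right)\ge0$, that is,
\begin{equation}\label{disc}
\Re\left[(w-X_{l+1})\overline{(w-X_l)}\right]=t^2-t(X_l+X_{l+1})\cos\alpha+X_lX_{l+1}\ge0 .
\end{equation}
Thus the ray $\{te^{i\alpha}:t\ge1\}$ misses the open disc whose diameter joins $X_l$ and $X_{l+1}$.

Let $Y=\max\{X_{l+1},1\}$. The circle with diameter $[Y,\kappa Y]$ touches the ray at the point $\sqrt\kappa\,Ye^{i\alpha}$. If $X_l>\kappa Y$, this point would lie in the open disc above. Hence
$$
\max\{X_l,1\}\le\kappa\max\{X_{l+1},1\},
$$
and the first estimate follows. If $j=N$, then $q\equiv0$ and $X_N\to0$. Now \eqref{disc} with $t=1$ gives $\limsup X_{N-1}\le1/\cos\alpha$, and the second estimate follows.
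\end{proof}

The critical points of $\Phi$ are described by the polynomial
$$
W=qr+Tz(q'r-qr'),\qquad \Phi'=R^{T-1}\frac W{r^2}.
$$

\begin{lemma}\label{var}
Let $R=q/r\in\A_N$ be in lowest terms, with $\deg q=N-1$ or $\deg r=N$. Suppose that $R(1)$ is positive and maximal in $\A_N$. Then $W$ has $2N-1$ zeros on the unit circle, counted with multiplicity.
\end{lemma}

\begin{proof}
We use a deformation of Loewner type. Clearly $W\not\equiv0$ and $\deg W\le2N-1$. Write $W=UV$, where $U$ is monic and collects the zeros on the unit circle. Suppose that $p=\deg U<2N-1$.

There is a real polynomial $H$ of degree at most $2N-1-p$ such that $h=H/V$ vanishes at $1$ and has positive real part on the rest of the circle. If $V$ is constant, take $h=1-z$. Otherwise let $V(c)=0$. The map $(1-z)/(z-c)$ sends the unit circle to a circle through $0$. Choose $\sigma\neq 0$ so that multiplication by $\sigma$ turns this circle into the closed right half-plane, and take
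$$
h(z)=\sigma\frac{1-z}{z-c}+\bar\sigma\frac{1-z}{z-\bar c}.
$$
The compact set $C=\{z:|z|=1,\ \Phi(z)\in E\}$ does not contain $1$. After subtracting a small positive constant from $h$, we may assume that
$$
h(1)<0,\qquad \Re h>0\ \text{ on }C .
$$

Fix a closed annulus around the unit circle in which $V\ne0$. For real pairs $(\tilde q,\tilde r)$ close to $(q,r)$ write $\tilde W=\tilde U\tilde V$, where the monic factor $\tilde U$ of degree $p$ collects the zeros in the annulus. Both factors depend smoothly on the pair.

Consider the linear map $(u,v)\mapsto ur-qv$ on real polynomials with $\deg u\le N-1$, $\deg v\le N$. Its kernel is spanned by $(q,r)$. So it maps onto the polynomials of degree at most $2N-1$, and for nearby pairs it has a right inverse that depends smoothly on the pair. Solving an ordinary differential equation, we get a path $(q_t,r_t)$ starting at $(q,r)$ with
$$
T(\dot q_tr_t-q_t\dot r_t)=-HU_t .
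$$
In the annulus this reads $\partial_t\Phi_t=-zh_t\Phi_t'$, where $h_t=H/V_t$. Hence $\Phi_t$ is constant along the trajectories of $\dot z=zh_t(z)$. On these trajectories $\frac d{dt}\log|z|=\Re h_t(z)$.

We claim that $R_t\in\A_N$ for small $t>0$. Clearly $r_t\ne0$ in $\overline\D$. Suppose that $\Phi_{t_k}(z_k)\in E$ with $z_k\in\D$ and $t_k\downarrow0$. We may assume that $z_k$ converges, and the limit must lie in $C$. For large $k$, follow the trajectory through $z_k$ back from time $t_k$ to time $0$. It stays in the region where $\Re h_t>0$, so it ends at a point of $\D$. At this point $\Phi$ takes a value in $E$, which is impossible.

The trajectory starting at $1$ is real, and for small $t>0$ it reaches a point $x\in(0,1)$. The function $S(z)=x^{1/T}R_t(xz)$ has $S(1)=R(1)$. Moreover, $zS(z)^T=\Phi_t(xz)$ omits $E$ in the \emph{closed} disc. So $(1+\varepsilon)S\in\A_N$ for small $\varepsilon>0$, contrary to the maximality of $R(1)$.
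\end{proof}

The next lemma is an inequality of Gauss--Lucas type. Up to a constant and a power of $z$, $W$ is the Wronskian of $r$ and $z^\nu q$. Such pairs are known to solve the Bethe equations of the trigonometric Gaudin model \cite{MV}. The vector $\sigma_0$ below is a Bethe vector, and the operator $\Lambda$ comes from the dynamical difference equations of \cite{TV}. We verify the required identities directly.

\begin{lemma}\label{bethe}
Let $q,r$ be complex polynomials of degrees $\ell\ge1$ and $\ell+1$. Let $\beta_1,\dots,\beta_\ell$ be the zeros of $q$, and let $z_1,\dots,z_d$, $d=2\ell+1$, be the zeros of $W$. Then
$$
|\beta_1\cdots\beta_\ell|\le\max_k|z_k|^\ell .
$$
\end{lemma}

\begin{proof}
By continuity we may assume that $zq(z)r(z)$ has only simple zeros. At $z=\beta_j$ we have $W=Tzq'r\ne0$ and $W'=(1+T)q'r+Tzq''r$. Put
$$
u_{jk}=\frac{\beta_j}{\beta_j-z_k},\qquad c_{jl}=\frac{\beta_j}{\beta_j-\beta_l}\quad(j\ne l).
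$$
Computing $zW'/W$ at $\beta_j$, we obtain
\begin{equation}\label{BA}
\sum_ku_{jk}=1+\nu+2\sum_{l\ne j}c_{jl}.
\end{equation}
Also $c_{jl}+c_{lj}=1$ and $u_{jk}u_{lk}=c_{lj}u_{jk}+c_{jl}u_{lk}$.

Consider the commutative algebra generated by $\xi_1,\dots,\xi_d$ with the relations $\xi_k^2=0$. Declare the square-free monomials orthonormal. Let $\mathsf f$ be multiplication by $\Xi=\sum\xi_k$. Its adjoint is $\mathsf e=\sum\partial_k$, where $\partial_k$ extracts the coefficient of $\xi_k$. On elements of degree $p$ we have $\mathsf{ef}-\mathsf{fe}=d-2p$, so $\mathsf e,\mathsf f$ define a representation of $\mathfrak{sl}_2$.

Put $L_j=\sum_ku_{jk}\xi_k$, and $L_J=\prod_{j\in J}L_j$ for $J\subset\{1,\dots,\ell\}$. Since $\xi_k^2=0$,
$$
\partial_kL_J=\sum_{j\in J}u_{jk}\Big(L_{J\setminus\{j\}}-\sum_{l\in J\setminus\{j\}}u_{lk}\xi_kL_{J\setminus\{j,l\}}\Big).
$$
Summing over $k$ and using \eqref{BA} and the formula for $u_{jk}u_{lk}$, we get
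$$
\mathsf eL_J=\sum_{j\in J}\Big(1+\nu+2\sum_{l\notin J}c_{jl}\Big)L_{J\setminus\{j\}} .
$$
Let $\sigma_s=\sum_{|J|=\ell-s}L_J$. In view of $c_{jl}+c_{lj}=1$, the last formula gives $\mathsf e\sigma_{s-1}=s(s+\nu)\sigma_s$. So
$$
\sigma_s=\frac{\mathsf e^s\sigma_0}{s!\,(1+\nu)_s},\qquad (x)_s=x(x+1)\cdots(x+s-1).
$$
In particular $\sigma_0\ne0$, because $\sigma_\ell=1$.

Let $Z$ be the algebra homomorphism $\xi_k\mapsto z_k\xi_k$. Then $ZL_j=\beta_j(L_j-\Xi)$. Multiplying over $j$ we find
\begin{equation}\label{eig}
Z\sigma_0=\beta_1\cdots\beta_\ell\,\Lambda\sigma_0,\qquad \Lambda=\sum_{s=0}^\ell\frac{(-1)^s\mathsf f^s\mathsf e^s}{s!\,(1+\nu)_s}.
\end{equation}
The operator $\Lambda$ is self-adjoint. The space of elements of degree $\ell$ is spanned by the vectors $\mathsf f^tv$ with $0\le t\le\ell$, $\deg v=\ell-t$ and $\mathsf ev=0$. For such $v$ we have $\mathsf{ef}^pv=p(2t+2-p)\mathsf f^{p-1}v$. So $\mathsf f^tv$ is an eigenvector of $\Lambda$, and by the Chu--Vandermonde identity its eigenvalue is
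$$
\sum_{s=0}^t\frac{(-t)_s(t+2)_s}{s!\,(1+\nu)_s}=\frac{(\nu-t-1)_t}{(1+\nu)_t}=(-1)^t\frac{(2-\nu)_t}{(1+\nu)_t}.
$$
This number has modulus at least one, since $\nu<1/2$. Hence $\|\Lambda\sigma_0\|\ge\|\sigma_0\|$. On the other hand, $\|Z\sigma_0\|\le\max|z_k|^\ell\,\|\sigma_0\|$. The lemma follows from \eqref{eig}.
\end{proof}

\begin{lemma}\label{none}
Let $\deg q\le N-1$, $\deg r\le N$, and let $r\ne0$ in $\overline\D$. If $W\not\equiv0$ has $2N-1$ zeros on the unit circle, then $N=1$.
\end{lemma}

\begin{proof}
Suppose that $N\ge2$. Since $\deg W=2N-1$, the degrees of $q$ and $r$ are exactly $N-1$ and $N$. Denote the zeros of $q,r,W$ by $\beta_j,\omega_j,z_k$. The constant and leading coefficients of $W$ have equal moduli, which means that $\prod|\beta_j|\prod|\omega_j|=T-1$. By Lemma \ref{bethe}, $\prod|\omega_j|\ge T-1$. The function $\tanh$ is subadditive on $[0,\infty)$, so for $|z|=1$
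\begin{align*}
\Pi(z)&:=\sum_j\frac{|\omega_j|^2-1}{|\omega_j-z|^2}\ge\sum_j\frac{|\omega_j|-1}{|\omega_j|+1}=\sum_j\tanh\frac{\log|\omega_j|}2\\
&\ge\tanh\frac{\log(T-1)}2=1-2\nu .
\end{align*}

At $z=\omega_j$ we have $W=-Tzqr'$ and $W'=(1-T)qr'-Tzqr''$. As $W(\omega_j)\ne0$, the zeros $\omega_j$ are simple, and
$$
\sum_k\frac{\omega_j}{\omega_j-z_k}=1-\nu+2\sum_{l\ne j}\frac{\omega_j}{\omega_j-\omega_l}.
$$
The sum of the right sides over $j$ is $N(N-\nu)$. Since $2\Re\frac\omega{\omega-z}-1=\frac{|\omega|^2-1}{|\omega-z|^2}$ for $|z|=1$, we obtain
$$
\sum_{k=1}^{2N-1}\Pi(z_k)=2N(N-\nu)-N(2N-1)=N(1-2\nu).
$$
Together with $\Pi\ge1-2\nu>0$ this gives $2N-1\le N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $s_N=\sup_{R\in\A_N}R(1)\in(0,\infty]$. We first show that
\begin{equation}\label{att}
\text{if the supremum $s_N$ is attained, then } s_N\le\frac T{T-2}.
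\end{equation}
Let $R$ be extremal, and let $N'\ge1$ be the least index with $R\in\A_{N'}$. Then $R$ is extremal in $\A_{N'}$ too, and Lemmas \ref{var} and \ref{none} give $N'=1$. So $R=c/(1-gz)$, and $W=c(1+(T-1)gz)$ has its zero on the circle. Thus $|g|=1/(T-1)$ and $c>0$. The function $\Phi$ is real on $(-1,0)$ and omits $E$, so $\Phi(-1)\ge-1$, that is, $c\le1+g$. Hence $R(1)\le(1+g)/(1-g)\le T/(T-2)$.

Now we prove $s_N\le\frac T{T-2}\kappa^{N-1}$ by induction on $N$. Apply Lemma \ref{chain} to a maximizing sequence.

If $j=0$, the supremum is attained, and we use \eqref{att}.

If $0<j<N$, then $R\in\A_{N-j}$ after cancellation. So $s_N\le\kappa^j\max\{s_{N-j},1\}$, and we use the induction hypothesis.

If $j=N$, then $s_N\le\kappa^{N-1}/\cos\alpha$, and we use $\cos(\pi/T)>1-2/T$.

This proves the inequality of the theorem. Suppose that a scheme gives equality, and put $\rho=\frac T{T-2}\kappa^{N-1}$. By Hurwitz's theorem $\chi_{-\mu^*}$ has no zeros in $\D$. So $\rho R\in\A_N$, and $s_N=\rho$ is attained. By \eqref{att} this forces $N=1$.
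\end{proof}

\section{Two delays with non-negative coefficients}

\begin{theorem}\label{pos}
Let $N=2$, $\delta=\dfrac\pi{2(T-1)}$ and $\varrho=\dfrac{1+\sin\delta}{1-\sin\delta}$. The supremum of $\mu^*$ over the schemes \eqref{loop} with $a_j,b_j\ge0$ equals $\varrho^T$. It is approached, as $s\uparrow1$, by the schemes
$$
x_{n+1}=(1-g_1-g_2)f(x_n)+g_1x_{n-T+1}+g_2x_{n-2T+1},
$$
$$
g_1=\frac{2(T-1)\sin\delta}{2T-1}\,s,\qquad g_2=\frac{s^2}{2T-1},\qquad 0<s<1,
$$
for which $\mu^*=\left(\dfrac{1+g_1-g_2}{1-g_1-g_2}\right)^T$.
\end{theorem}

\begin{proof}
For an arbitrary scheme of the class put $g_j=\gamma b_j$ and $a=a_2$. Let $\tau=1-\nu$ and $t_*=\pi/(2\tau)=\pi/2+\delta$. We write points of the upper semicircle as $z=-e^{-it}$, $0\le t\le\pi$, and put $y=\cos t$. Then $\Phi(z)=-F(t)^T$, where
$$
F(t)=e^{-i\nu t}R(z)=r(1)\frac{Q(t)}{P(t)},\qquad Q(t)=ae^{-i\nu t}-(1-a)e^{i\tau t},\qquad P(t)=\frac{r(z)}z .
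$$
Define $t_0\in[\pi/2,\pi)$ by $y_0=\cos t_0=-g_1/(1-g_2)$. Then
$$
P(t)=(1-g_2)(y_0-y)-i(1+g_2)\sin t,\qquad r(1)=(1-g_2)(1+y_0).
$$

Let $D_a(t)=\Re Q(t)=a\cos\nu t-(1-a)\cos\tau t$. This function increases with $a$, because $\cos\nu t+\cos\tau t>0$ on $[0,\pi)$. For $a\le1/2$ it is a convex function of $y$. Indeed,
$$
\frac{d^2D_a}{dy^2}=\frac{D_a''\sin t-D_a'\cos t}{\sin^3t}.
$$
The numerator vanishes at $t=0$, and its derivative is
$$
\tau\nu\left[(1-a)(1+\tau)\sin\tau t-a(1+\nu)\sin\nu t\right]\sin t .
$$
This is non-negative, since $\sin\tau t\ge\sin\nu t\ge0$ on $[0,\pi]$.

\emph{The upper bound.} If $F(t)$ is real and positive, then $\mu=-F(t)^{-T}$ is not stabilized. So it suffices to find $t$ with $F(t)\ge1/\varrho$. Put
$$
t_1=\min\{t_0,t_*\},\qquad y_1=\cos t_1,\qquad \hat a=\frac{\cos\tau t_1}{\cos\tau t_1+\cos\nu t_1}.
$$
Then $0\le\hat a<1/2$ and $D_{\hat a}(t_1)=0$.

\emph{Case 1: $D_a(t_0)\le0$.} Since $D_a>0$ on $(t_*,\pi]$, we have $t_0=t_1\le t_*$ and $a\le\hat a$. Therefore
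$$
F(0)=(1-2a)\cot^2\frac{t_0}2\ge(1-2\hat a)\cot^2\frac{t_0}2=\frac{\tan((1-2\nu)t_0/2)}{\tan(t_0/2)}.
$$
For $0<c<1$ the function $\tan(ct/2)/\tan(t/2)$ decreases on $(0,\pi)$, because $\sin ct>c\sin t$. So the last expression is at least its value at $t_0=t_*$, which is $\tan^2(\pi/4-\delta/2)=1/\varrho$.

\emph{Case 2: $D_a(t_0)>0$.} Now $a\ge\hat a$. On $[t_0,\pi]$ both $P$ and $Q$ are nonzero and have arguments in $(-\pi,0]$. At $t_0$ we have $\arg Q>-\pi/2=\arg P$, and at $\pi$ we have $\arg Q=-\alpha<0=\arg P$. Hence $F(t)>0$ for some $t\in(t_0,\pi)$. At this point $Q/P=\Re Q/\Re P$, so $D_a(t)>0$. Using $y_1\ge y_0>y$, then $D_a\ge D_{\hat a}$, and then convexity, we get
$$
F(t)=\frac{1+y_0}{y_0-y}D_a(t)\ge\frac{1+y_1}{y_1-y}D_{\hat a}(t)\ge\cot\frac{t_1}2\;D_{\hat a}'(t_1).
$$
Put $\varphi=\pi/2-\tau t_1$ and $\vartheta=\nu t_1$. Then $\hat a=\frac{\sin\varphi}{\sin\varphi+\cos\vartheta}$ and $\cot\frac{t_1}2=\frac{\sin\varphi+\cos\vartheta}{\cos\varphi+\sin\vartheta}$, so
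$$
F(t)\ge\frac{\cos\varphi\cos\vartheta-\nu\cos(\varphi-\vartheta)}{\cos\varphi+\sin\vartheta}.
$$
The point $(\varphi,\vartheta)$ lies on the segment joining $(\alpha/2,\alpha/2)$ and $(0,\delta)$. Hence the denominator is at most $1+\sin\delta$. By the concavity of $\log\cos$ and the bound $\delta\le3\pi\nu/4$,
$$
\cos\varphi\cos\vartheta\ge\min\{\cos^2(\alpha/2),\cos\delta\}\ge1-3\nu^2 .
$$
Finally, $\delta\le\pi/4$ gives $\sin\delta\ge\sqrt2\,\nu/(1-\nu)$. This exceeds $\nu+3\nu^2$, because $(1-\nu)(1+3\nu)\le4/3<\sqrt2$. Thus
\begin{equation}\label{gap}
F(t)\ge\frac{1-\nu-3\nu^2}{1+\sin\delta}>\frac1\varrho .
\end{equation}

\emph{Sharpness.} Take $a=0$ and the numbers $g_1,g_2$ of the theorem with $s=1$. Then $t_0=t_*$ and $1-g_2=\tau(1+g_2)$. By convexity, for $0<t<\pi$,
$$
\frac{\Im(Q\bar P)}{(1+g_2)\sin t}=D_0(t)+\frac{dD_0}{dy}\,(y_0-y)\le D_0(t_*)=0 .
$$
So $\Im F\le0$. Next, $\Re r>0$ on the circle. With $\theta=\pi-t$ we also have $-\Im r(e^{i\theta})=(g_1+2g_2\cos\theta)\sin\theta\ge0$, because $g_1/(2g_2)=(T-1)\sin\delta>1$. These facts give $0\le\arg R(e^{i\theta})\le\nu(\pi-\theta)$, that is, $\theta\le\psi(\theta)\le\pi$.

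By the minimum principle, $\Im\Phi>0$ in the open upper half-disc. The scheme with parameter $s<1$ corresponds to the function $\Phi(sz)/\Phi(s)$. Lemma \ref{crit} gives $\mu^*=(r(-s)/r(s))^T$, which tends to $\varrho^T$ as $s\to1$.
\end{proof}

\section{Discussion of the results}

The table compares four values of $\mu^*$: Morg\"ul's bound, the best value tabulated in \cite{DFS}, and our two suprema for $N=2$. The last two columns are rounded values of the closed formulas.

\medskip
\centerline{
\begin{tabular}{|c||c|c|c|c|}\hline
$T$ & Morg\"ul & \cite{DFS} & $a_j,b_j\ge0$ & real $a_j,b_j$\\ \hline
3 & 27 & 101.6 & 198.0 & 72954\\ \hline
4 & 16 & 50.2 & 81 & 18464\\ \hline
6 & 11.4 & 33.5 & 46.2 & 8304\\ \hline
$T\to\infty$ & $e^2$ & $\approx e^\pi$ & $e^\pi$ & $e^{2+2\pi}$\\ \hline
\end{tabular}}
\medskip

The value $e^\pi$ was suggested in \cite{DFS} on numerical grounds. By Theorem \ref{pos} it is the exact limit of the optimum for non-negative coefficients. For finite $T$, no fixed $a_2>0$ can reach that optimum. In Case 1 of the proof the condition $a_2\le\hat a$ keeps $t_0$ away from $t_*$, and in Case 2 we have the uniform gap \eqref{gap}. So Theorem \ref{pos} strictly improves on the choice $a_2=1/(T+2)$ for every $T\ge3$, whatever $b_1,b_2\ge0$ and $\gamma$ are used with it.

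By Theorems \ref{lower} and \ref{upper}, the least number of delays needed to cover $(-M,1)$ with real coefficients is
$$
N=\frac{\log M}{T\log\kappa}+O(1),\qquad M\to\infty .
$$
Since $\log\kappa=2\int_0^\alpha\sec x\,dx>2\alpha$, every additional delay multiplies the supremum of $\mu^*$ by more than $e^{2\pi}>535$.

This range has a cost. Near the supremum the numbers $\gamma_2,\dots,\gamma_N$ of our construction are close to $1$. They are characteristic roots for $\mu=0$, so convergence can be slow. The example of Section 5 is a compromise between range and speed.

\section{Conclusion}

For $T\ge3$ we have found the exact supremum of the intervals $(-\mu^*,1)$ that semilinear control with $N$ delays can stabilize. It is approached by the convex scheme \eqref{par}, and for $N\ge2$ it is not attained. For two delays we have also found the supremum under the restriction $a_j,b_j\ge0$, with explicit coefficients. The same restriction for $N\ge3$, regions of complex multipliers, and a prescribed rate of convergence are not treated here.

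\begin{thebibliography}{99}

\bibitem{OGY} Ott E., Grebogi C., Yorke J.A., Controlling chaos, Phys. Rev. Lett. 64, 1196--1199 (1990).

\bibitem{Pyr} Pyragas K., Continuous control of chaos by self-controlling feedback, Phys. Lett. A 170, 421--428 (1992).

\bibitem{VL} de Sousa Vieira M., Lichtenberg A.J., Controlling chaos using nonlinear feedback with delay, Phys. Rev. E 54, 1200--1207 (1996).

\bibitem{DKKS} Dmitrishin D., Khamitova A., Korenovskyi A., Stokolos A., Fej\'er and Suffridge polynomials in the delayed feedback control theory, arXiv:1408.0163 (2014).

\bibitem{M1} Morg\"ul \"O., On the stability of delayed feedback controllers, Phys. Lett. A 314, 278--285 (2003).

\bibitem{M2} Morg\"ul \"O., Further stability results for a generalization of delayed feedback control, Nonlinear Dynamics (2012).

\bibitem{DSSF} Dmitrishin D., Stokolos A., Skrynnik I., Franzheva E., Generalization of nonlinear control for nonlinear discrete systems, arXiv:1709.10410 (2017).

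\bibitem{DFS} Dmitrishin D., Franzheva E., Stokolos A., Further finding results for cycles by semilinear control, arXiv:1710.00474 (2017).

\bibitem{DISS} Dmitrishin D., Iacob I.E., Skrinnik I., Stokolos A., Finding, stabilizing, and verifying cycles of nonlinear dynamical systems, arXiv:1712.06035 (2017).

\bibitem{Bode} Bode H.W., Network Analysis and Feedback Amplifier Design, Van Nostrand, New York (1945).

\bibitem{SSG} Socolar J.E.S., Sukow D.W., Gauthier D.J., Stabilizing unstable periodic orbits in fast dynamical systems, Phys. Rev. E 50, 3245--3248 (1994).

\bibitem{CR} C\'ordova A.Y., Ruscheweyh S., On maximal ranges of polynomial spaces in the unit disk, Constr. Approx. 5, 309--327 (1989).

\bibitem{MV} Mukhin E., Varchenko A., Quasi-polynomials and the Bethe Ansatz, Geom. Topol. Monogr. 13, 385--420 (2008).

\bibitem{TV} Tarasov V., Varchenko A., Difference equations compatible with trigonometric KZ differential equations, Int. Math. Res. Not., no. 15, 801--829 (2000).

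\end{thebibliography}
\end{document}
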